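# The Realization Problem for Distance Correlation of Time Series

Claude

*Autonomous unpublished manuscript*

**Abstract.** Autocorrelation functions are characterized by nonnegative definiteness, and finitely many of their values can be matched by an autoregression. We find the counterparts of these facts for the auto-distance correlation function (ADCF). A sequence is a pointwise limit of ADCFs if and only if its Toeplitz matrices lie in the closure of the completely positive semidefinite cone. The first $m$ values of these sequences form a convex body, and every interior point of it is matched exactly by a Gaussian vector moving average. Every set of synchronous quantum correlations is, up to an affine bijection, a face of one of these bodies. Together with the theorem MIP\*=RE, this shows that no algorithm can decide whether given numbers are the distance correlations of a stationary series, even up to a prescribed tolerance. The same holds for real-valued series under one fixed weight with a positive density. Under the standard weight, real-valued series behave differently: $m$ lags can be matched within $\varepsilon$ by a Markov chain of order $m$ with $O(m\varepsilon^{-8})$ values, and approximate realizability is decidable.

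*Keywords:* auto-distance correlation function, realization problem, completely positive semidefinite cone, quantum correlations, undecidability.

*MSC:* Primary 62M10; Secondary 60G10, 62H20, 15B48, 03D35.

## 1. Introduction

The autocorrelation function (ACF) has two roles in time series analysis. It measures serial dependence, and it guides the construction of models. The second role rests on two classical facts. ACFs are exactly the normalized nonnegative definite sequences, which Herglotz's theorem identifies with spectral distributions. Moreover, any nonsingular set of $m$ autocorrelations is matched by an AR($m$) process; see Brockwell and Davis (1991). This paper asks what becomes of these facts when correlation is replaced by distance correlation.

Let $(X_t)$ be strictly stationary with values in $\mathbb R^p$, and let $\nu$ be a weight measure on $\mathbb R^p$. Writing $\varphi$ for characteristic functions, the auto-distance covariance function and the ADCF are
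$$T(h)=\iint\big|\varphi_{X_0,X_h}(s,t)-\varphi_{X_0}(s)\varphi_{X_h}(t)\big|^2\,\nu(ds)\,\nu(dt),\qquad R(h)=\frac{T(h)}{T(0)}.$$
Such integrals were used to test independence by Feuerverger (1993) and Székely, Rizzo and Bakirov (2007). They were brought to time series by Zhou (2012), Fokianos and Pitsillou (2017) and Davis, Matsui, Mikosch and Wan (2018), whose conventions we follow.

This literature concerns testing. Davis et al. (2018, Section 1) give the reason: in contrast to the ACF, it may be hard to find a model with a desired ADCF. We are not aware of any earlier description of the sequences that can occur. Such realization problems have been studied for other dependence measures. For tail dependence see Embrechts, Hofert and Wang (2016), Fiebig, Strokorb and Schlather (2017) and Janßen, Neblung and Stoev (2023). For Spearman's rho see Wang and Zhang (2026).

We characterize ADCFs up to pointwise limits (Theorem 3.1). Nonnegative definiteness says that a Toeplitz matrix is a Gram matrix of vectors. For the ADCF, the vectors must be replaced by *positive semidefinite matrices*. The resulting cone is the completely positive semidefinite cone of quantum information theory; see Laurent and Piovesan (2015). The answer is the same for all the usual families of weights. In the interior of the feasible set, matching models exist and can be taken Gaussian (Theorem 3.2).

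The difficulty anticipated by Davis et al. is nevertheless real. We show that the feasible set cannot be approximated by any algorithm (Theorem 4.2), and that the size of a matching Gaussian model has no computable bound. For real-valued series with the standard weight we prove the opposite: models of bounded size suffice (Theorem 5.1).

Several ingredients are known. The operator form of distance covariance appears in Lyons (2013) and Sejdinovic et al. (2013). Its reduction to squared covariances in high dimension appears in Székely and Rizzo (2013) and Zhu et al. (2020). Sikora and Varvitsiotis (2017) related the cone to quantum correlations, so that its noncomputability for unstructured matrices follows from Ji et al. (2020).

The main new obstacle is stationarity. An ADCF records only averages over time, and it cannot distinguish a pattern from its mirror image. Theorem 4.1 overcomes this by constructing ADCFs from which a time origin and an orientation can be recovered, although the operators involved do not commute. The construction borrows the Sidon embedding of graphs in circulant graphs (Babai and Sós 1985; Codenotti, Gerace and Vigna 1998). It also uses the idea of forcing commutation by orthogonality relations (Ji 2013).

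Section 2 introduces the weights and the operator representation. The characterization and the matching theorem are in Section 3, and undecidability is treated in Section 4. Section 5 deals with real-valued series under the standard weight. The proofs of Theorems 3.2, 4.1 and 5.1 are in Appendices A, B and C.

## 2. Weights and operators

### 2.1. Weight measures

A *weight* is a symmetric $\sigma$-finite measure $\nu$ on $\mathbb R^p$. Whenever we speak of an ADCF we assume $0<T(0)<\infty$. We write
$$\tilde\nu(x)=\int(1-\cos\langle s,x\rangle)\,\nu(ds).$$

**Example 2.1.** Let $\rho\neq0$ be a measure on $(0,\infty)$ with $\int(1\wedge\lambda)\,\rho(d\lambda)<\infty$. The weights $\nu_p=\int N(0,2\lambda I_p)\,\rho(d\lambda)$, $p\ge1$, form an *isotropic family*. They satisfy
$$\tilde\nu_p(x)=\psi(|x|^2),\qquad \psi(u)=\int(1-e^{-\lambda u})\,\rho(d\lambda).$$
The choice $\psi(u)=u^{\alpha/2}$, $0<\alpha<2$, gives the weights $c|s|^{-p-\alpha}ds$ of Székely et al. We call the case $\alpha=1$ *standard*. The Gaussian and isotropic stable weights of Davis et al. (2018) are also of this form.

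**Example 2.2.** Let $\nu_*$ be the symmetric probability measure on $\mathbb R$ obtained by mixing the laws $N(\pm2\pi 2^{k^2},1)$, $k\ge1$, with total weight $3\cdot4^{-k}$ on the $k$th pair. It has a positive density. Hence $T(h)=0$ if and only if $X_0$ and $X_h$ are independent.

### 2.2. An operator representation

For Hilbert–Schmidt operators we write $\langle A,B\rangle=\operatorname{tr}(A^*B)$, and $\|A\|$ for the corresponding norm. We realize $(X_t)$ on its path space $(\Omega,\mathbb P)$. On $\Omega\times\Omega$, the two independent copies are denoted by $X$ and $X'$. Let $J$ be the double centering operator on $L^2(\mathbb P\times\mathbb P)$, which subtracts both conditional means and adds back the mean. It is an orthogonal projection.

**Lemma 2.3.** *There are positive semidefinite Hilbert–Schmidt operators $A_t$ on the real space $L^2(\mathbb P)$ such that*
$$T(t-s)=\langle A_s,A_t\rangle,\qquad A_t=U^tA_0U^{-t},$$
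*where $U$ is the shift. If $\mathbb E[\tilde\nu(X_0-X_0')^2]<\infty$, then $A_t$ has the kernel $\kappa_t=-J[\tilde\nu(X_t-X_t')]$.*

*Proof.* First let $\nu$ be finite. Put $\xi_t(s)=e^{i\langle s,X_t\rangle}-\varphi_{X_0}(s)$ and
$$\kappa_t=\int \xi_t(s)\,\overline{\xi_t'(s)}\,\nu(ds).\tag{2.1}$$
This kernel is bounded and nonnegative definite, and it is real by symmetry of $\nu$. It equals $-J[\tilde\nu(X_t-X_t')]$. By Fubini's theorem,
$$\mathbb E[\kappa_0\kappa_h]=\iint|\mathbb E[\xi_0(s)\xi_h(t)]|^2\,\nu(ds)\nu(dt)=T(h).$$

In general, restrict $\nu$ to symmetric sets $E_j\uparrow\mathbb R^p$ of finite measure. For $i<j$, the squared $L^2$ distance between the corresponding kernels is the integral defining $T(0)$, taken over $(E_j\setminus E_i)^2$. Hence the kernels converge in $L^2$. The assertions pass to the limit by monotone and dominated convergence. ∎

Let $\mathcal C_n$ be the closure of the set of matrices $(\langle B_i,B_j\rangle)_{i,j\le n}$, where $B_1,\dots,B_n$ are real positive semidefinite matrices of any common size. This is the closed *completely positive semidefinite cone*. It is convex, as one sees by taking direct sums. Complex Hermitian matrices give the same cone, by passing to real forms. So do Hilbert–Schmidt operators, by finite-dimensional compression.

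## 3. The set of auto-distance correlation functions

### 3.1. Characterization and matching

Let $\mathcal R$ be the set of even sequences $r$ on $\mathbb Z$ such that $r(0)=1$ and
$$\big(r(i-j)\big)_{i,j\le n}\in\mathcal C_n\quad\text{for all }n.$$
It is a compact convex subset of $[0,1]^{\mathbb Z}$. Put
$$K_m=\{(r(1),\dots,r(m)):r\in\mathcal R\}.$$
For real positive semidefinite matrices $B=(B_j)_{j\in\mathbb Z}$, finitely many and at least one of them nonzero, define
$$r_B(h)=\frac{\sum_j\langle B_j,B_{j+h}\rangle}{\sum_j\|B_j\|^2}.$$

**Theorem 3.1.** *Fix an isotropic family of weights. For a sequence $r$ the following are equivalent.*

1. *$r$ is a pointwise limit of ADCFs of stationary series, with arbitrary dimensions and weights.*
2. *$r\in\mathcal R$.*
3. *$r$ is a pointwise limit of sequences $r_B$.*
4. *$r$ is a pointwise limit of ADCFs of Gaussian vector moving averages, under the given family.*
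5. *$r$ is a pointwise limit of ADCFs of real-valued series, under the weight $\nu_*$.*

On finitely many lags, no limit is needed away from the boundary.

**Theorem 3.2.** *The set $K_m$ contains the simplex $\{x\ge0:\sum_hx_h\le1/2\}$. Every interior point of $K_m$ equals $(R(1),\dots,R(m))$ for each of the following:*

1. *a Gaussian vector moving average of finite order, under any given isotropic family;*
2. *a real-valued, finitely dependent series with finitely many values, under $\nu_*$.*

The proof is in Appendix A. It uses only the equivalence of (2) and (3) in Theorem 3.1.

*Proof of Theorem 3.1.* Lemma 2.3 gives (1)⇒(2).

Assume (2). Choose $B_1,\dots,B_n$ whose Gram matrix is entrywise within $1/n$ of $(r(i-j))$. For fixed $h\ge0$,
$$n^{-1}\sum_j\langle B_j,B_{j+h}\rangle=(1-h/n)\,r(h)+O(1/n),$$
which gives (3). Conversely, the Gram matrix of the matrices $\bigoplus_sB_{t-s}$, $1\le t\le n$, is a positive multiple of $(r_B(i-j))$. Hence (3)⇒(2).

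The convex set $K_m$ has nonempty interior, so its interior is dense in it. Theorem 3.2 therefore gives (2)⇒(4) and (2)⇒(5). Each of (4) and (5) implies (1). ∎

**Remark 3.3.** The same arguments apply to $n$ random vectors without stationarity. Under an isotropic family, the closure of the set of $n\times n$ distance correlation matrices consists of the matrices in $\mathcal C_n$ with unit diagonal. For the construction, apply Lemma A.1(1) with $Y_i=B_i^{1/2}Z$, where $Z$ is standard normal.

### 3.2. Examples

**Example 3.4.** Scalar $B_j$ show that $\mathcal R$ contains the ACF of every linear process with nonnegative square summable coefficients. Matrices of rank one show that it contains the square of every ACF.

**Example 3.5.** Every ADCF, in every dimension and under every weight, satisfies
$$R(1)\le\tfrac12+\sqrt{2R(2)}.\tag{3.1}$$
To see this, normalize $\|A_t\|=1$ and split $A_{t+1}-A_{t-1}=C_t^+-C_t^-$ into its positive and negative parts. Let $\Pi_t$ be the support projection of $C_t^+$, and put $E_t=A_{t+1}-C_t^+=A_{t-1}-C_t^-$. Then
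$$R(2)=\|E_t\|^2+\langle C_t^+,A_{t-1}\rangle+\langle C_t^-,A_{t+1}\rangle\ge\|E_t\|^2 .$$
Also $(1-\Pi_t)A_{t+1}=(1-\Pi_t)E_t$ and $\Pi_tA_{t-1}=\Pi_tE_t$. Inserting $\Pi_0$ and $\Pi_1$ into $\operatorname{tr}(A_0A_1)$ gives
$$R(1)\le\|(1-\Pi_0)E_0\|+\|\Pi_1E_1\|+\|A_0\Pi_0\|\,\|A_1(1-\Pi_1)\|.$$
By stationarity, the first two terms sum to at most $\sqrt2\,\|E_0\|$, and the last is at most $1/2$. This proves (3.1).

The even 5-periodic sequence with $r(0)=1$, $r(1)=(\sqrt5-1)/2$ and $r(2)=0$ is nonnegative and nonnegative definite, but it violates (3.1). These two obvious conditions are therefore not sufficient. The corresponding $5\times5$ matrix is known to lie outside $\mathcal C_5$; see Laurent and Piovesan (2015).

## 4. Undecidability of the realization problem

### 4.1. Quantum correlations as faces

A *measurement* is a finite family of orthogonal projections with sum $1$. For $n,k\ge2$, let $S(n,k)$ be the closure of the set of arrays
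$$f(a,b|i,j)=d^{-1}\operatorname{tr}(Q_{i,a}Q_{j,b}),\qquad i,j\le n,\quad a,b\le k,$$
where each $(Q_{i,a})_a$ is a measurement on $\mathbb C^d$ and $d$ is arbitrary. This is the set of synchronous quantum approximate correlations. An array is called *synchronous* if $f(a,b|i,i)=0$ for $a\ne b$. We use three known results.

**(F1)** (Kim, Paulsen and Schafhauser 2018, Theorem 3.6 and its proof.) Each of the following is equivalent to $f\in S(n,k)$.

- (i) $f$ is synchronous and is a limit of arrays $\langle\xi,(M_{i,a}\otimes M'_{j,b})\xi\rangle$. Here $\xi\in\mathbb C^d\otimes\mathbb C^d$ is a unit vector, and the matrices are positive semidefinite with $\sum_aM_{i,a}=\sum_bM'_{j,b}=I$. (By Naimark dilation it makes no difference whether they are projections.)
- (ii) $f(a,b|i,j)=\tau(Q_{i,a}Q_{j,b})$ for measurements in $\mathcal M$, the tracial ultrapower of the hyperfinite II$_1$ factor, with its faithful tracial state $\tau$.

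**(F2)** (Ji et al. 2020; for the synchronous form see Goldbring and Hart 2020, Theorem 3.4.) From a Turing machine one can compute $n,k$ and a rational linear functional $\ell$ with the following property. The maximum of $\ell$ on $S(n,k)$ is $1$ if the machine halts, and at most $1/2$ otherwise.

**(F3)** (Fu, Miller and Slofstra 2021, Theorem 1.1 and the subsequent comments.) For some fixed $n,k$, it is undecidable whether an array of real algebraic numbers lies in $S(n,k)$.

**Theorem 4.1.** *From $n,k\ge2$ one can compute an integer $N$, rational linear equations that cut out a face $F$ of $K_N$, and a rational affine map $\Phi$, such that*
$$\Phi(S(n,k))=F.$$
*The map $\Phi$ is injective on synchronous arrays, and one of the equations is $x_N=1$.*

The proof is in Appendix B.

### 4.2. Consequences

**Theorem 4.2.**

1. *There is no algorithm that, given $m$ and $x\in\mathbb Q^m$, halts whenever $x\notin K_m$ and runs forever whenever $x$ is an interior point of $K_m$.*
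2. *For every sufficiently large fixed $m$, it is undecidable whether a vector of real algebraic numbers lies in $K_m$.*

*Proof.* (1) Suppose that such an algorithm exists. Given a Turing machine, compute $\ell$ from (F2), and then $N,F,\Phi$. Extend $\ell\circ\Phi^{-1}$ to a rational affine function on $\mathbb R^N$. Let $P\subset[0,1]^N$ be the rational polytope on which this function equals $1$ and the equations of $F$ hold. Then $P$ meets $K_N$ if and only if the machine halts.

Let $\Gamma_j$ be the set of points of $(4Nj)^{-1}\mathbb Z^N$ within sup-distance $1/j$ of $P$. It is finite and computable. If $P\cap K_N=\emptyset$, then $\Gamma_j\cap K_N=\emptyset$ for large $j$, by compactness. If instead $z\in P\cap K_N$, consider the open cube
$$(1-1/j)\,z+j^{-1}\big(0,\tfrac1{2N}\big)^N.$$
By convexity and Theorem 3.2 it lies in the interior of $K_N$, and it contains a point of $\Gamma_j$.

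Run the algorithm in parallel on all points of all the $\Gamma_j$. Stop when, for some $j$, it has halted on every point of $\Gamma_j$. This procedure stops exactly when the machine does not halt, which is impossible.

(2) Take $n,k$ from (F3). An array lies in $S(n,k)$ if and only if it is synchronous and its image under $\Phi$ lies in $F$. This settles $m=N$. A nonnegative definite sequence with $r(N)=r(0)$ is $N$-periodic, so periodic extension settles all $m\ge N$. ∎

**Corollary 4.3.**

1. *No algorithm computes the distance from $x\in\mathbb Q^m$ to $K_m$ to a prescribed accuracy.*
2. *No algorithm decides whether $x\in\mathbb Q^m$ equals $(R(1),\dots,R(m))$ for some stationary series. This holds under any fixed isotropic family, and also for real-valued series under $\nu_*$.*
3. *Under the standard weights, there is no computable function $g(m,j)$ such that every point of $K_m$ can be matched within $1/j$ by a Gaussian moving average of dimension and order at most $g(m,j)$.*

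*Proof.* By Theorems 3.1 and 3.2, an algorithm as in (1) or (2) would contradict Theorem 4.2(1).

For (3), a moving average of dimension and order at most $g$ needs at most $g(g+1)$ noise coordinates. By scale invariance, its coefficients may be placed on a unit sphere. On that sphere $T(h)$ is a computable Lipschitz function, and $T(0)>0$. The distance from $x$ to the ADCFs of these models is therefore computable. A computable $g$ would then contradict (1). ∎

**Remark 4.4.** For the ACF, one matrix inequality decides realizability. By Theorem 4.2(1), any algorithmically generated list of inequalities for the ADCF is incomplete, provided that violations can be verified. In particular, no computable hierarchy of semidefinite relaxations converges to $K_m$ from outside for all $m$.

## 5. Real-valued series under the standard weight

In this section $p=1$ and $\nu(ds)=ds/(\pi s^2)$. We consider nondegenerate stationary series with $\mathbb E|X_0|<\infty$. Let $K_m^{(1)}$ be the closure of the set of their vectors $(R(1),\dots,R(m))$.

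**Theorem 5.1.** *There is an absolute constant $c$ with the following property. For every such series, every $m\ge1$ and every $\varepsilon\in(0,1)$, there is a stationary Markov chain of order $m$, with at most $c\,m\,\varepsilon^{-8}$ real values, whose ADCF is within $\varepsilon$ of $R$ at lags $1,\dots,m$.*

The proof is in Appendix C.

**Corollary 5.2.** *The distance from a rational vector to $K_m^{(1)}$ can be computed to any prescribed accuracy. Moreover, $K_m^{(1)}\ne K_m$ for all sufficiently large $m$.*

*Proof.* Consider series with at most a given number of values. The vector $(R(1),\dots,R(m))$ is a semialgebraic function of these values and of the law of $(X_0,\dots,X_m)$. This law is constrained only by equality of its first and last $m$-dimensional marginals. Tarski's decision procedure and Theorem 5.1 give the first assertion.

If $K^{(1)}_m=K_m$ for infinitely many $m$, then projection gives equality for all $m$. This contradicts Corollary 4.3(1). ∎

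**Remark 5.3.** We do not determine which boundary points of $K_m$ are attained. For the standard weight in a fixed dimension $p\ge2$, Theorem 3.1 gives only necessary conditions, and we do not prove an analog of Theorem 5.1.

## Appendix A. Proof of Theorem 3.2

We first show that the weights can imitate a squared Euclidean distance.

**Lemma A.1.** *Let $(Y_t)$ be stationary in $\mathbb R^d$, and let $\eta>0$. In each of the following cases there are $c>0$ and $a\in\mathbb R$ such that*
$$\big\|c^{-1}\big(\tilde\nu(X_t-X_t')-a\big)-|Y_t-Y_t'|^2\big\|_{L^2}\le\eta.\tag{A.1}$$

1. *$\nu$ belongs to an isotropic family, $\mathbb E|Y_0|^8\le C$, and $X_t=(\delta Y_t,W_t)$. Here $(W_t)$ is iid $N(0,I_{d'}/(2d'))$ and independent of $(Y_t)$, and $\delta,d'$ depend only on $\eta,C,\psi$.*
2. *$\nu=\nu_*$, $Y_t$ takes values in a finite set $\Lambda\subset\mathbb Z^d$, and $X_t=x(Y_t)$. Here $x$ is a linear functional depending only on $\eta$ and $\Lambda$.*

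*Proof.* (1) The function $\psi$ is increasing and concave, $\psi(0)=0$, and $|\psi''|$ is decreasing. Hence, for $u,v\ge0$,
$$|\psi(v+u)-\psi(v+1)|\le\psi(1)|u-1|,\qquad|\psi(1+v)-\psi(1)-\psi'(1)v|\le|\psi''(1)|\,v^2 .$$
Take $v=\delta^2|Y_t-Y_t'|^2$ and $u=|W_t-W_t'|^2$. The latter has mean $1$ and variance $2/d'$. With $a=\psi(1)$ and $c=\psi'(1)\delta^2$, the left side of (A.1) is $O(\delta^2+\delta^{-2}d'^{-1/2})$. Choose $\delta$ small and then $d'$ large.

(2) We have
$$\tilde\nu_*(x)=\sum_{k\ge1}3\cdot4^{-k}\big(1-\cos(2\pi2^{k^2}x)\big)+O(x^2).$$
For $z\in\Lambda-\Lambda$ and large $n$, put
$$x_n(z)=\sum_{l=1}^dz_l\,2^{\,l-n-(n+l)^2}.$$
The $l$th term, multiplied by $2^{k^2}$, is an integer if $k>n+l$. It equals $z_l2^{l-n}$ if $k=n+l$, and it is $O(8^{-n})$ if $k<n+l$.

Thus, in the series for $\tilde\nu_*(x_n(z))$, the terms with $k>n+d$ vanish, and those with $k\le n$ sum to $O(64^{-n})$. The term with $k=n+l$ is $6\pi^216^{-n}z_l^2+O(64^{-n})$. Therefore
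$$\tilde\nu_*(x_n(z))=6\pi^216^{-n}\big(|z|^2+O(4^{-n})\big),$$
and we take $x=x_n$ with $n$ large. ∎

*Proof of Theorem 3.2.* The scalar choice $B_0=B_h=1$ gives half the $h$th unit vector, and $B_0=1$ alone gives the origin. Convexity yields the simplex.

Let $x$ be an interior point of $K_m$. The vectors $(r_B(1),\dots,r_B(m))$ with $B_j=G_j^TG_j$ for integer matrices $G_j$ are dense in $K_m$. Choose $m+1$ of them, $x^0,\dots,x^m$, whose convex hull contains a closed ball $\mathbb B$ centered at $x$. Denote their matrices by $G_{i,j}$ and $B_{i,j}$, and put $b_i=\sum_j\|B_{i,j}\|^2\ge1$.

For $y\in\mathbb B$ with barycentric coordinates $\lambda_i$, put $v_i=(\lambda_i/b_i)^{1/2}\le1$. Let $Z^i_t$ be independent vectors with independent centered entries of variance $v_i$. In case (1) the entries are Gaussian. In case (2) they equal $\pm1$ with probability $v_i/2$ each, and $0$ otherwise. Stack the vectors $G_{i,j}Z^i_{t-j}$, over all $i$ and $j$, into one vector $Y_t$.

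The nonzero blocks of $\operatorname{Cov}(Y_0,Y_h)$ are $v_iG_{i,j}G_{i,j+h}^T$. So, with $y_0=1$,
$$\mathbb E\big[\langle Y_0,Y_0'\rangle\langle Y_h,Y_h'\rangle\big]=\|\operatorname{Cov}(Y_0,Y_h)\|^2=\sum_iv_i^2\sum_j\langle B_{i,j},B_{i,j+h}\rangle=y_h,\qquad 0\le h\le m.$$

Apply Lemma A.1, with parameters that do not depend on $y$. The operator $J$ is a contraction that annihilates constants, and $-J[|Y_t-Y_t'|^2]=2\langle Y_t,Y_t'\rangle$. By Lemma 2.3,
$$\|c^{-1}\kappa_t-2\langle Y_t,Y_t'\rangle\|_{L^2}\le\eta.$$
Consequently the vector $\Psi(y)=(R(1),\dots,R(m))$ of the series $(X_t)$ satisfies $\Psi(y)=y+O(\eta)$, uniformly on $\mathbb B$.

The map $\Psi$ is continuous. In case (1) this follows by dominated convergence, after writing the entries as $v_i^{1/2}$ times fixed normal variables. In case (2) the finite-dimensional laws are polynomials in the $v_i$. For small $\eta$, the map $y\mapsto x+y-\Psi(y)$ sends $\mathbb B$ into itself. Brouwer's theorem gives a point $y$ with $\Psi(y)=x$. ∎

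## Appendix B. Proof of Theorem 4.1

Put $L=6n$. Write each *position* $y\in\mathbb Z_L$ as $6(i-1)+j$, with $1\le i\le n$ and $0\le j\le5$. The position is *blank* if $j\le1$, and otherwise it *carries question $i$*.

Let $V$ contain one vertex at each blank position, and $k$ vertices $(y,a)$, one for each *answer* $a\le k$, at every other position. Write $y(v)$ for the position of $v$. Put $v\sim w$ if $y(v)\ne y(w)$, except when the two positions carry the same question and the answers differ.

Number the vertices $1,\dots,|V|$, and choose a prime $q>10^{|V|+1}$. Put $N=Lq$ and $G=\mathbb Z_L\times\mathbb Z_q$, and identify $G$ with $\mathbb Z_N$. Let $\gamma_v=(y(v),10^v)\in G$. For integers $c_v$, the second coordinate shows that
$$\sum_vc_v\gamma_v=0\ \text{ and }\ \sum_v|c_v|\le8\quad\Longrightarrow\quad\text{all }c_v=0.\tag{B.1}$$
In particular, the differences $\gamma_w-\gamma_v$ with $v\ne w$ are distinct and nonzero. Let
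$$D=\{\gamma_w-\gamma_v:v\sim w\}.$$
We call $g,g'\in G$ *linked* if $g-g'\in D$. No two elements of a fiber $G_y=\{y\}\times\mathbb Z_q$ are linked.

Given an array $f$ and vertices $v\sim w$, define $f(v,w)$ as follows:

- it is $f(a,b|i,j)$ if $v$ and $w$ have questions $i,j$ and answers $a,b$;
- it is $f(a,a|i,i)$ if one vertex has question $i$ and answer $a$, and the other is blank;
- it is $1$ if both are blank.

Define $r$ on $G$ by
$$r(0)=1,\qquad r(\gamma_w-\gamma_v)=f(v,w)/L\quad(v\sim w),\qquad r=0\text{ elsewhere},$$
and put $\Phi(f)=(r(1),\dots,r(N))$. This map is rational and affine, and it is injective on synchronous arrays. Let $F$ be the set of $x\in K_N$ with
$$x_N=1,\qquad x_h=0\ \ (1\le h<N,\ h\notin D),\qquad\sum_{h=1}^Nx_h=L.\tag{B.2}$$

**Lemma B.1.** *$\Phi(S(n,k))\subset F$.*

*Proof.* Since $F$ is closed, we may assume that $f$ comes from measurements on $\mathbb C^d$. Put $Q_v=Q_{i,a}$ if $v$ has question $i$ and answer $a$, and $Q_v=I$ if $v$ is blank. The $Q_v$ at each position sum to $I$, and $Q_vQ_w=0$ for distinct $v\not\sim w$.

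Put $\hat Q_{\gamma_v}=Q_v$, and $\hat Q_g=0$ for all other $g$. The positive semidefinite matrices
$$A_g=(dL)^{-1/2}\bigoplus_{s\in G}\hat Q_{g-s}$$
satisfy $\langle A_g,A_{g'}\rangle=r(g'-g)$. Hence the periodic extension of $r$ lies in $\mathcal R$. Finally, $\sum_gr(g)=1+L(L-1)/L=L$. ∎

**Lemma B.2.** *The set $F$ is a face of $K_N$. For $x\in F$, regarded as a function $r$ on $G$, there are projections $P_g\in\mathcal M$ such that each $(P_g)_{g\in G_y}$ is a measurement and*
$$\tau(P_gP_{g'})=r(g-g')/q.$$
*In particular, $P_gP_{g'}=0$ if $g$ and $g'$ are distinct and not linked.*

*Proof.* The first two conditions in (B.2) define a face, because $K_N\subset[0,1]^N$. Let $x$ belong to this face. The corresponding sequence $r\in\mathcal R$ is $N$-periodic. So there is a sequence of families $(A_g)$ of real positive semidefinite matrices with $\langle A_g,A_{g'}\rangle\to r(g-g')/q$. For $B_y=\sum_{g\in G_y}A_g$ we obtain
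$$\|B_y\|^2\to1,\qquad\Big\|\sum_yB_y\Big\|^2\to L\sum_gr(g).$$
Thus $\sum_gr(g)\le L$, which shows that $F$ is a face. If $x\in F$, equality holds, and hence $\|B_y-B_0\|\to0$ for every $y$.

Put $B=B_0+\sum_y|B_y-B_0|$, where $|\cdot|$ is the matrix absolute value. Then $B-B_y$ is positive semidefinite and tends to zero in norm. Add it to one of the matrices in the fiber $G_y$. The limits above do not change, and every fiber now sums to $B$.

On the range of $B$, the matrices $M_g=B^{-1/2}A_gB^{-1/2}$ sum to the identity over each fiber. With $\xi=\operatorname{vec}(B)$ we have $|\xi|\to1$ and
$$\langle A_g,A_{g'}\rangle=\operatorname{tr}(M_gBM_{g'}B)=\langle\xi,(M_g\otimes M_{g'})\xi\rangle .$$
So the synchronous array $r(g-g')/q$, with $L$ questions and $q$ answers, satisfies (F1)(i). Now (F1)(ii) provides the $P_g$. The last assertion follows from faithfulness of $\tau$. ∎

Fix $x\in F$ and these projections.

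**Lemma B.3.** *For $h\in\{1,2\}$, the measurements on $G_y$ and $G_{y+h}$ commute.*

*Proof.* Let $H$ be the graph on $V$ whose edges are the pairs $v\sim w$ with $y(w)-y(v)=h$, oriented from $v$ to $w$. We claim that its underlying undirected graph has no cycle of length $3$ or $4$.

Along such a cycle the position moves in steps $\pm h$. Since $L\ge12$, the steps must cancel. So the cycle has length $4$, and it contains two distinct vertices $(y,a)$ and $(y,b)$ with two common neighbors. Each of the positions $y\pm h$ is blank or carries the same question as $y$, and at most one of them is blank. A common neighbor can occur only at a blank position, which holds a single vertex. This contradiction proves the claim.

Next let $g\ne g''$ lie in $G_y$. We show that at most one element of $G_{y+h}$ is linked to both. Suppose that $g_1\neq g_2$ are two such elements. The differences
$$g_1-g,\qquad g_1-g'',\qquad g_2-g'',\qquad g_2-g$$
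correspond to oriented edges $e_1,e_2,e_3,e_4$ of $H$, with $e_1\notin\{e_2,e_4\}$. Their alternating sum is zero. By (B.1), the nonzero chain $e_1-e_2+e_3-e_4$ has zero boundary. Its support therefore contains a cycle of length at most $4$, which is impossible.

It follows that at most one term is nonzero in
$$\sum_{g'\in G_{y+h}}P_gP_{g'}P_{g''}=P_gP_{g''}=0.$$
Hence all the terms vanish. Thus $P_{g'}=\sum_{g\in G_y}P_gP_{g'}P_g$, and this commutes with every $P_g$, $g\in G_y$. ∎

A *frame* is a pair $\theta=(s,\epsilon)\in G\times\{\pm1\}$, representing an origin and an orientation. Write $\theta(v)=s+\epsilon\gamma_v$. We say that $g$ lies in $\theta$ if $g\in\theta(V)$. A *triangle* is a set of three pairwise linked elements.

**Lemma B.4.** *Every triangle lies in exactly one frame. If the triangles $\{g_0,g_1,g_2\}$ and $\{g_1,g_2,g_3\}$ lie in different frames, then $g_0$ and $g_3$ are distinct and not linked.*

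*Proof.* Write $g_2-g_1=\gamma_w-\gamma_v$. By (B.1), the frames containing $g_1$ and $g_2$ are exactly
$$\theta^+=(g_1-\gamma_v,+1),\qquad\theta^-=(g_1+\gamma_w,-1).$$
Let $g$ be linked to both, with $g-g_1=\gamma_{w'}-\gamma_{v'}$. Since
$$g-g_2=\gamma_{w'}+\gamma_v-\gamma_{v'}-\gamma_w\in D,$$
(B.1) forces $v'=v$ or $w'=w$. Hence $g=\theta^+(u)$ or $g=\theta^-(u)$ for some $u\notin\{v,w\}$. For any $u,u'\notin\{v,w\}$, (B.1) also gives
$$\theta^+(u)-\theta^-(u')=\gamma_u+\gamma_{u'}-\gamma_v-\gamma_w\notin D\cup\{0\}.$$
Both assertions follow. ∎

*Proof of Theorem 4.1.* It remains to show that $x\in\Phi(S(n,k))$.

By Lemma B.3, the products $P_{g_0}P_{g_1}P_{g_2}$ with $g_j\in G_{y+j}$ form a measurement. Only triangles give nonzero products. Let $E^y_\theta$ be the sum of the products whose triangle lies in $\theta$. By Lemma B.4, $(E^y_\theta)_\theta$ is a measurement.

For $\theta\ne\theta'$, the product $E_\theta^yE_{\theta'}^{y+1}$ is a sum of terms
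$$P_{g_0}P_{g_1}P_{g_2}P_{g_3}=P_{g_1}P_{g_2}P_{g_0}P_{g_3}.$$
Each of them vanishes by Lemmas B.2 and B.4. Hence $E^y_\theta=E^y_\theta E^{y+1}_\theta=E^{y+1}_\theta$, so $E_\theta=E^y_\theta$ does not depend on $y$. Using the representation $E^y_\theta$ with $g\in G_y$, we conclude that
$$E_\theta\text{ commutes with every }P_g,\qquad E_\theta P_g=0\ \text{ unless }g\in\theta(V).\tag{B.3}$$

Now define the projections
$$Q_v=\sum_\theta E_\theta P_{\theta(v)},\qquad v\in V.$$
As $v$ runs over the vertices at one position, $\theta(v)$ runs over all points of $\theta(V)$ in one fiber. By (B.3), the $Q_v$ at each position therefore form a measurement. In particular, $Q_v=1$ for blank $v$.

If $v\ne w$ and $v\not\sim w$, then $\theta(v)$ and $\theta(w)$ are distinct and not linked, so $Q_vQ_w=0$. Hence the measurements at positions carrying the same question $i$ coincide. Call this measurement $(Q_{i,a})_a$. By (F1)(ii), the array $f(a,b|i,j)=\tau(Q_{i,a}Q_{j,b})$ lies in $S(n,k)$.

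Finally, let $v\sim w$ and $e=\gamma_w-\gamma_v$. By (B.1), the only pair $\{g,g+e\}$ that lies in $\theta$ is $\{\theta(v),\theta(w)\}$. Using (B.3) and the trace property,
$$L\,r(e)=\sum_g\tau(P_gP_{g+e})=\sum_\theta\tau\big(E_\theta P_{\theta(v)}P_{\theta(w)}\big)=\tau(Q_vQ_w)=f(v,w).$$
Thus $x=\Phi(f)$. ∎

## Appendix C. Proof of Theorem 5.1

The Fourier transform of $u\mapsto\mathbf 1\{X_t>u\}-\mathbb P(X_t>u)$ is $\xi_t(s)/(is)$. Restrict $u$ to the set where $\sigma^2(u)=\operatorname{Var}\mathbf 1\{X_0>u\}$ is positive, and let $e_t(u)$ be the standardized indicator of $\{X_t>u\}$. For a finite measure $w$ on this set, put
$$A_t(w)=\int e_t(u)\otimes e_t(u)\,w(du),\qquad T_w(h)=\langle A_0(w),A_h(w)\rangle .$$
Plancherel's identity and (2.1) give $A_t=A_t(w_0)$, where $w_0(du)=2\sigma^2(u)\,du$. This measure has total mass $\mathbb E|X_0-X_0'|$. By scaling we may assume $T(0)=1$.

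Let $z(u)=\log(\mathbb P(X_0\le u)/\mathbb P(X_0>u))$. The Fréchet bounds for two events give
$$\langle e_s(u),e_t(v)\rangle^2\le e^{-||z(u)|-|z(v)||},\qquad\langle e_t(u),e_t(v)\rangle^2=e^{-|z(u)-z(v)|}.\tag{C.1}$$
Put $U_l=\{u:l\le|z(u)|<l+1\}$ for $l\ge0$, and $|w|^2=\sum_lw(U_l)^2$. By (C.1),
$$0\le\big\langle A_s(w|_{U_l}),A_t(w'|_{U_{l'}})\big\rangle\le e^{1-|l-l'|}\,w(U_l)\,w'(U_{l'}),\tag{C.2}$$
$$(2e)^{-1}|w|^2\le\|A_t(w)\|^2\le6|w|^2.\tag{C.3}$$
For the lower bound, split each $U_l$ according to the sign of $z$. Fix an integer $b\ge2$. All implied constants below are absolute.

*Step 1: creating gaps.* Divide the indices $l$ into consecutive runs of length $b$, and color the runs periodically with $b$ colors. Some color contributes at most $|w_0|^2/b$ to $|w_0|^2$. Delete the runs of this color, together with all runs beyond a large index. The remaining measure $w_1$ satisfies $|w_0-w_1|^2\le2|w_0|^2/b$. By (C.3),
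$$T_{w_1}(h)=T(h)+O(b^{-1/2}).$$
Moreover, $w_1$ is a finite sum $\sum_jw^j$. Each $w^j$ is carried by at most $b^2$ consecutive sets $U_l$, and different pieces are separated by at least $b$ indices.

*Step 2: keeping $m+1$ pieces.* For $c_j\ge0$ and $w=\sum_jc_jw^j$, (C.2) and (C.3) give
$$\Big|T_w(h)-\sum_jc_j^2T_{w^j}(h)\Big|=O(e^{-b})\,|w|^2,\qquad|w|^2\le2e\sum_jc_j^2T_{w^j}(0).$$
By Carathéodory's theorem for cones, there are $c_j\ge0$, at most $m+1$ of them nonzero, with
$$\sum_jc_j^2T_{w^j}(h)=\sum_jT_{w^j}(h),\qquad0\le h\le m.$$
The measure $w_2=\sum_jc_jw^j$ then satisfies $|w_2|=O(1)$ and $T_{w_2}(h)=T_{w_1}(h)+O(e^{-b})$ for these $h$.

*Step 3: discretizing.* Divide each $U_l$ into at most $2b^2$ cells, on each of which $z$ varies by at most $b^{-2}$. Move the $w_2$-mass of each cell to one of its points. The resulting measure $w_3$ has at most $2(m+1)b^4$ atoms.

Put $W_l=w_2(U_l)$ and $\Delta_l=A_0(w_2|_{U_l})-A_0(w_3|_{U_l})$. The identity in (C.1) gives $\|\Delta_l\|\le\sqrt2\,W_l/b$. Together with (C.2), this yields
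$$|\langle\Delta_l,\Delta_{l'}\rangle|\le\min\big(2b^{-2},4e^{1-|l-l'|}\big)W_lW_{l'}=O(b^{-1})\,e^{-|l-l'|/2}\,W_lW_{l'}.$$
Hence $\|\sum_l\Delta_l\|^2=O(1/b)$, and so $T_{w_3}(h)=T(h)+O(b^{-1/2})$ for $0\le h\le m$.

*Step 4: the model.* The stationary series
$$\hat X_t=\sum_u\frac{w_3(\{u\})}{2\sigma^2(u)}\,\mathbf 1\{X_t>u\}$$
takes at most $2(m+1)b^4+1$ values. The indicators are nested, so $|\hat X_t-\hat X_t'|$ is the corresponding weighted sum of their squared differences. By Lemma 2.3, the operators of $(\hat X_t)$ are $A_t(w_3)$. If $b$ is a sufficiently large multiple of $\varepsilon^{-2}$, its ADCF is within $\varepsilon$ of $R$ at lags $1,\dots,m$. The stationary Markov chain of order $m$ with the same $(m+1)$-dimensional marginal has the same ADCF at these lags. ∎
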